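\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\heading}[1]{\bigskip{\large\textbf{#1}}\par\nopagebreak\medskip}
\newtheorem*{assum}{Assumption}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defins}{Definitions}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}

\title[The semigroup problem in Krein spaces]{On the Semigroup Problem for Dissipative Operators in Krein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A^+$ be the restriction of a maximal dissipative operator $A$ in a Krein space to an invariant maximal nonnegative subspace. Shkalikov asked when $iA^+$ generates a $C_0$-semigroup. We find a condition on the right column $(A_{12},A_{22})$ of $A$ which, up to a constant factor in $A_{12}$, is necessary and sufficient for generation whatever the rest of $A$ may be. For selfadjoint $A_{22}$ it is a local subordination condition. When $-iA_{22}$ generates a holomorphic semigroup, the largest admissible ideal for $A_{12}(A_{22}-\mu)^{-1}$ is the Macaev ideal; compactness does not suffice, contrary to an earlier announcement. The same condition gives an exponential dichotomy theorem with no compactness assumption.
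\end{abstract}
\maketitle

All Hilbert spaces below are complex and separable. We write vectors of $H=H_+\oplus H_-$ as $u=(u_+,u_-)$, denote the coordinate projections by $P_\pm$, and put $J=P_+-P_-$. The form
\[
 [u,v]=(Ju,v),\qquad u,v\in H,
\]
makes $H$ a Krein space $\cK$. Its maximal nonnegative subspaces are the graphs of contractions $H_+\to H_-$, and its maximal nonpositive subspaces are the graphs of contractions $H_-\to H_+$; see \cite{AI}.

\begin{defins}
1. An operator $A$ is \emph{dissipative in $\cK$} if $\Im[Au,u]\ge0$ on $\cD(A)$, and \emph{uniformly dissipative} if $\Im[Au,u]\ge\delta\|u\|^2$ with $\delta>0$. A dissipative $A$ is \emph{$m$-dissipative} if $JA+i$ is surjective. The case $J=1$ gives the Hilbert space notions.

2. A closed subspace $\cL$ is \emph{invariant} under $A$ if $A$ maps $\cD(A)\cap\cL$ into $\cL$ and this intersection is dense in $\cL$. The restriction $A|_{\cL}$ has domain $\cD(A)\cap\cL$.

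3. We consider three properties of a subspace $\cL^+$:
\begin{itemize}
\item[(a)] $\cL^+$ is maximal nonnegative and invariant under $A$;
\item[(b)] the spectrum of $A^+=A|_{\cL^+}$ lies in the closed upper half-plane;
\item[(c)] $iA^+$ generates a $C_0$-semigroup in $\cL^+$.
\end{itemize}
\end{defins}

On $\cD_-=\cD(A)\cap H_-$ we define $A_{12}=P_+A|_{\cD_-}$ and $A_{22}=P_-A|_{\cD_-}$. Every operator $A$ in this paper, including those in the counterexamples, is subject to the following.

\begin{assum}
$A$ is $m$-dissipative in $\cK$, and $-A_{22}$ is $m$-dissipative in $H_-$.
\end{assum}

By the closed graph theorem, $G(\mu)=A_{12}(A_{22}-\mu)^{-1}$ is then bounded for $\Im\mu>0$. Nothing is required of $\cD_+=\cD(A)\cap H_+$, so $A$ need not have a matrix representation.

\heading{Background}

\begin{thm}[Pontryagin, 1944; Krein and Langer, 1971; Azizov, 1972]
If $\dim H_+<\infty$, there is a subspace with properties {\rm(a)} and {\rm(b)}.
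\end{thm}

Langer, Krein and Azizov extended this to infinite-dimensional $H_+$, assuming that $H_+\subset\cD(A)$ and that $A_{12}$ is compact or relatively compact; see \cite{AI}. In these results $A^+$ is bounded, so (c) is automatic. This is no longer so in the next theorem.

\begin{thm}[Shkalikov, 2005, 2007; \cite{S05,S07}]
There is a subspace with properties {\rm(a)} and {\rm(b)} under the following condition:
\begin{itemize}
\item[(S)] $\cD_+\oplus\cD_-$ is a core of $A$, the operator $(A_{22}-\mu)^{-1}A_{21}$ is bounded, where $A_{21}=P_-A|_{\cD_+}$, and $G(\mu)$ is compact.
\end{itemize}
\end{thm}

Shkalikov then posed the problem of when (c) holds. Property (c) is what makes $\cL^+$ useful for the equation $u'=iAu$: it allows one to prescribe $u_+(0)$ and obtain a solution on the half-line that depends continuously on this datum. Sufficient conditions are developed in \cite[\S3]{S07}. Theorem~3 of \cite{S05} announces that (c) holds under (S), with exponential type $0$, if $A_{12}$ is compact or if $-iA_{22}$ generates a holomorphic semigroup. We shall confirm the first statement in a stronger form and disprove the second.

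A different approach avoids compactness but requires decay of the resolvent.

\begin{thm}[Pyatkov; {\cite[Theorem 3.1]{P}}]
Suppose that $\|(A-\lambda)^{-1}\|\le C/(1+|\lambda|)$ on $\mathbb R$, and that the real interpolation space of order $(1/2,2)$ between $\cD(A)$ and the extrapolation space of $A$ equals $H$. Then $H$ is the direct sum of a maximal nonnegative and a maximal nonpositive invariant subspace, on which $iA$ and $-iA$, respectively, generate holomorphic semigroups.
\end{thm}

For other decomposition theorems, with bounded or subordinate off-diagonal entries, see \cite{LT,TW}.

\textbf{Our aim} is to determine which right columns $(A_{12},A_{22})$ guarantee (c) when the rest of $A$ is arbitrary. The subspace $\cL^+$ is given by a nonlinear Riccati equation, but the answer depends on a linear quantity.

\begin{defin}
A \emph{column} is a pair $(P,D)$, where $-D$ is $m$-dissipative in $H_-$ and $P$ is a $D$-bounded operator from $\cD(D)$ into a Hilbert space $E$. For $\tau>0$ put
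\[
 \gamma(\tau)=\sup\Big\|\int_0^\tau U(t)\,W P\,e^{-itD}y\,dt\Big\|\in[0,\infty].
\]
The supremum is over all unit vectors $y\in\cD(D)$, all strongly continuous unitary groups $U$ in an arbitrary Hilbert space $\cH$, and all contractions $W:E\to\cH$. For the column $(A_{12},A_{22})$ we write $\gamma_A$. An operator $A$, with any space $H_+$, is \emph{dominated} by $(P,D)$ if $A_{22}=D$ and $\|A_{12}y\|\le\|Py\|$ on $\cD(D)$.
\end{defin}

For fixed $D$, the quantity $\gamma$ is subadditive and homogeneous in $P$. Domination means that $A_{12}=WP$ with a contraction $W$, so it implies $\gamma_A\le\gamma$. Also,
\begin{equation}\label{MV}
 \gamma(\tau)\le\sup_{\|y\|=1}\int_0^\tau\|Pe^{-itD}y\|\,dt .
\end{equation}
The right side is the quantity in the Miyadera--Voigt perturbation theorem \cite[\S III.3]{EN}. In particular, $\gamma_A(\tau)\to0$ as $\tau\to0$ if $A_{12}$ is bounded.

Our results are as follows.

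\begin{Thm}\label{T1}
Suppose that $\gamma_A(\tau)<1$ for some $\tau>0$. Then every subspace with properties {\rm(a)} and {\rm(b)} has property {\rm(c)}. The semigroup is exponentially stable if $A$ is uniformly dissipative. Its exponential type is at most $0$ if
\begin{equation}\label{decay}
 \|G(\mu)\|\to0\quad\text{as $\mu\to\infty$ in each half-plane }\Im\mu\ge\varepsilon>0 .
\end{equation}
The constant $1$ cannot be replaced by a larger one, even under {\rm(S)}.
\end{Thm}

\begin{Thm}\label{T2}
Suppose that $\gamma_A(\tau)<1$ for some $\tau>0$, and that the resolvent of $A$ exists and is uniformly bounded on $\mathbb R$. Then $H=\cL^+\dotplus\cL^-$, where $\cL^+$ is maximal nonnegative and $\cL^-$ is maximal nonpositive. Both subspaces are invariant under $A$ and $A^{-1}$, and the operators $\pm iA|_{\cL^\pm}$ generate exponentially stable $C_0$-semigroups.
\end{Thm}

The resolvent hypothesis is necessary for this conclusion, and it holds for every uniformly dissipative $A$. Next comes the converse of Theorem~\ref{T1}.

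\begin{Thm}\label{T3}
For a column $(P,D)$ and $\tau>0$ the following are equivalent:
\begin{enumerate}
\item $\gamma(\tau)<\infty$;
\item there is $\varepsilon>0$ such that {\rm(a)} and {\rm(b)} imply {\rm(c)} for every $A$ dominated by $(\varepsilon P,D)$.
\end{enumerate}
More precisely, if $\gamma(\tau)=\infty$, then some $A$ dominated by $(P,D)$ has a subspace satisfying {\rm(a)} and {\rm(b)} but not {\rm(c)}. If $D$ is selfadjoint, this $A$ is selfadjoint in $\cK$. If $-D$ is uniformly dissipative, no subspace satisfies both {\rm(a)} and {\rm(c)} for this $A$.
\end{Thm}

The last two theorems evaluate the condition in the two basic cases. The \emph{Macaev ideal} $\mathfrak S_\omega$ consists of the compact operators $g$ whose singular numbers satisfy $\|g\|_{\mathfrak S_\omega}=\sum s_n(g)/n<\infty$. It contains every Schatten class $\mathfrak S_q$, $q<\infty$.

\begin{Thm}\label{T4}
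\begin{enumerate}
\item Let $-iA_{22}$ generate a holomorphic semigroup and let $G(i)\in\mathfrak S_\omega$. Then $\gamma_A(\tau)\to0$ as $\tau\to0$, and \eqref{decay} holds. Thus {\rm(a)} and {\rm(b)} imply {\rm(c)}, with exponential type at most $0$.
\item Let $s_n\downarrow0$ and $\sum s_n/n=\infty$. There is an operator $A$ satisfying {\rm(S)}, with $iA_{22}\ge1$ selfadjoint and $s_n(A_{12}A_{22}^{-1})=s_n$, for which no subspace satisfies both {\rm(a)} and {\rm(c)}.
\item Let $-D$ be $m$-dissipative and suppose that $e^{-itD}$ is not holomorphic. Then there is a column $(P,D)$ with $P$ of rank one and $\gamma\equiv\infty$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T5}
Let $(P,D)$ be a column with $D$ selfadjoint, and let $E_k$ be the spectral projection of $D$ for $[k,k+1)$. Then {\rm(a)} and {\rm(b)} imply {\rm(c)} for every $A$ dominated by $(P,D)$ if and only if
\begin{equation}\label{local}
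 \sup_{k\in\mathbb Z}\|PE_k\|<\infty .
\end{equation}
The same equivalence holds if only operators selfadjoint in $\cK$ are considered. Under \eqref{local} we have $\gamma(\tau)=O(\sqrt\tau)$ as $\tau\to0$. If $\|PE_k\|\to0$ as $|k|\to\infty$, the semigroups have exponential type at most $0$.
\end{Thm}

\begin{rem}
The necessity statements concern classes of operators; an individual $A$ may have property (c) for other reasons. For a general column with $1\le\inf_\tau\gamma(\tau)<\infty$ we do not decide whether one may take $\varepsilon=1$ in Theorem~\ref{T3}. No such constant appears in Theorems~\ref{T4} and~\ref{T5}.
\end{rem}

\heading{Proof of the first two theorems}

It is convenient to work with accretive operators, that is, operators with nonnegative real part. Put
\[
 T=-iA,\qquad B=JT,\qquad p=-iA_{12},\qquad b=iA_{22}.
\]
Then $B$ and $b$ are $m$-accretive, and
\begin{equation}\label{col}
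 B(0,y)=(py,by),\qquad y\in\cD(b).
\end{equation}
For an abstract column we likewise put $p=-iP$ and $b=iD$. Along a solution of $u'=-Tu$ we have
\begin{equation}\label{energy}
 \frac{d}{dt}[u,u]=-2\Re(Bu,u)\le0 .
\end{equation}

Besides the Lumer--Phillips theorem, we use two facts about a $C_0$-semigroup in a Hilbert space \cite[\S V.1]{EN}. It is exponentially stable if all its orbits are square integrable (Datko). Its type is at most $\varepsilon$ if the resolvent of its generator is uniformly bounded for $\Re\lambda\ge\varepsilon$ (Gearhart--Pr\"uss). The letter $C$ denotes constants that may change from line to line.

\begin{Lem}\label{L1}
Let $U$ be a contraction $C_0$-semigroup in $\cH$, let $W:E\to\cH$ be bounded, and let $\omega>0$. Then for $y\in\cD(b)$
\[
 \Big\|\int_0^\infty U(t)Wp\,e^{-t(b+\omega)}y\,dt\Big\|
 \le\frac{\gamma(\tau)}{1-e^{-\omega\tau}}\,\|W\|\,\|y\| .
\]
In particular, $\gamma(\tau)<\infty$ implies $\sup_{s\in\mathbb R}\|p(b+1+is)^{-1}\|<\infty$.
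\end{Lem}

\begin{proof}
By the Sz.-Nagy dilation theorem, $\gamma$ does not change if contraction semigroups are admitted in its definition. The integral over $[k\tau,(k+1)\tau]$ equals
\[
 e^{-k\omega\tau}U(k\tau)\int_0^\tau e^{-\omega t}U(t)\,Wp\,e^{-tb}\,(e^{-k\tau b}y)\,dt ,
\]
and we sum over $k\ge0$. For the last assertion take $U(t)=e^{-ist}$, $W=1$, $\omega=1$.
\end{proof}

The next lemma is classical; see \cite{AI,DK}.

\begin{Lem}\label{L2}
\begin{enumerate}
\item If $H=\cL^+\dotplus\cL^-$ with $\cL^+$ nonnegative and $\cL^-$ nonpositive, then both subspaces are maximal.
\item If $T_0$ is bounded and $\Re[T_0u,u]\ge\delta\|u\|^2$ with $\delta>0$, then $T_0$ has an invariant subspace $\{(Ky,y):y\in H_-\}$ with $\|K\|<1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\cL\supset\cL^+$ be nonnegative and $v\in\cL\cap\cL^-$. Then $[v,v]=0$. By the Cauchy--Schwarz inequality, $v$ is $[\cdot,\cdot]$-orthogonal to both $\cL$ and $\cL^-$, so $v=0$. Hence $\cL=\cL^+$. The argument for $\cL^-$ is the same.

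(2) For real $s$ the operator $J(T_0+is)$ has real part at least $\delta$, so $T_0$ has no imaginary spectrum. For $x$ in the spectral subspace of the left half-plane,
\[
 -[x,x]=2\int_0^\infty\Re[T_0e^{tT_0}x,e^{tT_0}x]\,dt\ge\frac{\delta}{\|T_0\|}\|x\|^2 .
\]
Similarly, the complementary spectral subspace is nonnegative. Now apply (1).
\end{proof}

The main step is to construct a second Lyapunov form, strictly larger than $[\cdot,\cdot]$. We treat the Riccati equation as a linear equation in a metric that depends on its solution. For selfadjoint operators in Krein spaces this device was used by Albeverio, Motovilov and Tretter \cite{AMT}.

\begin{Lem}\label{L3}
If $\gamma_A(\tau)<1$, there are a bounded selfadjoint operator $X$ in $H$ and constants $c,C_0>0$ such that
\begin{equation}\label{lyap}
 X\ge J+c,\qquad \Re(XTu,u)\ge-C_0\|u\|^2\quad\text{for }u\in\cD(T).
\end{equation}
\end{Lem}

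\begin{proof}
Choose $\omega>0$ so that $\nu=\gamma_A(\tau)/(1-e^{-\omega\tau})<1$. Replace $B$ by $B+\omega$. This replaces $b$ by $b+\omega$, leaves $p$ unchanged, and changes $T$ by the bounded operator $\omega J$. It is therefore enough to prove \eqref{lyap} for the new operator. Now $B$ and $b$ have bounded inverses, and Lemma~\ref{L1} gives
\begin{equation}\label{nu}
 \Big\|\int_0^\infty e^{-ta}Wp\,e^{-tb}y\,dt\Big\|\le\nu\|W\|\,\|y\|
\end{equation}
for every bounded accretive $a$. We may assume $H_+\ne\{0\}$, since otherwise $X=0$ works.

\emph{Step 1: bounded approximations.} Define a bounded invertible operator by $\Phi(x,y)=(x-pb^{-1}y,\,y)$. For $\varepsilon>0$ put
\[
 B_\varepsilon=(B^{-1}+\varepsilon\Phi^*\Phi)^{-1},\qquad T_\varepsilon=JB_\varepsilon .
\]
The operator in parentheses is bounded and has uniformly positive real part, so the same is true of $B_\varepsilon$. Moreover, $T_\varepsilon^{-1}\to T^{-1}$ in norm as $\varepsilon\to0$. For $y\in\cD(b)$ we have $B^{-1}(py,by)=(0,y)$ and $\Phi^*\Phi(py,by)=(0,by)$. Therefore
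\begin{equation}\label{coleps}
 T_\varepsilon(0,\,y+\varepsilon by)=(py,-by).
\end{equation}

\emph{Step 2: an estimate of the angle operator.} By Lemma~\ref{L2}, $T_\varepsilon$ has an invariant subspace $\mathcal N=\{(Ky,y):y\in H_-\}$ with $k=\|K\|<1$. We claim that $k\le\nu$.

The $[\cdot,\cdot]$-orthogonal complement $\cH=\{(x,K^*x):x\in H_+\}$ of $\mathcal N$ is a Hilbert space with inner product $[\cdot,\cdot]$. Let $Q$ be the projection onto $\cH$ along $\mathcal N$. Then $Qu=(x,K^*x)$, where $(1-KK^*)x=u_+-Ku_-$. Hence
\begin{equation}\label{Q}
 [Qu,Qu]=\|(1-KK^*)^{-1/2}(u_+-Ku_-)\|^2 .
\end{equation}
So $W=Q|_{H_+}$ and $Y=Q|_{H_-}$, regarded as operators into $\cH$, have norms
\begin{equation}\label{WY}
 \|W\|=\frac1{\sqrt{1-k^2}},\qquad\|Y\|=\frac{k}{\sqrt{1-k^2}} .
\end{equation}
The operator $Z=QT_\varepsilon|_{\cH}$ is accretive in $\cH$, since $[Zu,u]=[T_\varepsilon u,u]$ there. The invariance of $\mathcal N$ gives $QT_\varepsilon=ZQ$. Applying $Q$ to \eqref{coleps}, we find $ZY(y+\varepsilon by)=Wpy-Yby$. Equivalently,
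\[
 aYy+Yby=(1+\varepsilon Z)^{-1}Wpy,\qquad a=(1+\varepsilon Z)^{-1}Z .
\]
Here $a$ is bounded and accretive, and $(1+\varepsilon Z)^{-1}$ is a contraction. Integrating the derivative of $e^{-ta}Ye^{-tb}y$ gives
\[
 Yy=\int_0^\infty e^{-ta}(1+\varepsilon Z)^{-1}Wp\,e^{-tb}y\,dt .
\]
By \eqref{nu}, $\|Y\|\le\nu\|W\|$. By \eqref{WY}, this says that $k\le\nu$.

\emph{Step 3: passage to the limit.} Define $X_\varepsilon$ by
\[
 (X_\varepsilon u,v)=\frac{2}{1-\nu^2}\,[Qu,Qv].
\]
By \eqref{Q} and Step 2, these operators are bounded uniformly in $\varepsilon$, and $\|u_+\|\le[Qu,Qu]^{1/2}+\nu\|u_-\|$. By convexity of the square,
\[
 \frac{[Qu,Qu]}{1-\nu}\ge\|u_+\|^2-\nu\|u_-\|^2
 =\frac{1+\nu}2[u,u]+\frac{1-\nu}2\|u\|^2 .
\]
Thus $X_\varepsilon\ge J+c$ with $c=(1-\nu)/(1+\nu)$. Since $QT_\varepsilon=ZQ$ and $Z$ is accretive, we also have $\Re(X_\varepsilon f,T_\varepsilon^{-1}f)\ge0$ for all $f\in H$.

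Let $X$ be a weak limit of $X_\varepsilon$ along a sequence $\varepsilon\to0$. Then $X\ge J+c$. Since the inverses converge in norm, $\Re(Xf,T^{-1}f)\ge0$. It remains to put $f=Tu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\cL^+$ satisfy (a) and (b), and put $T^+=T|_{\cL^+}$. By \eqref{lyap}, $(X\cdot,\cdot)$ is an equivalent inner product on $\cL^+$, and $T^++C_0/c$ is accretive with respect to it. By (b), $T^++\lambda$ is surjective for every $\lambda>0$. The Lumer--Phillips theorem shows that $-T^+=iA^+$ generates a $C_0$-semigroup.

If $\Re B\ge\delta>0$, then \eqref{energy} gives $2\delta\int_0^\infty\|e^{-tT^+}x\|^2dt\le[x,x]$, and Datko's theorem applies.

Now assume \eqref{decay}. Let $(T^++\lambda)u=f$, where $\lambda=\sigma+is$ and $\sigma\ge\varepsilon$. Applying $J$, we obtain
\[
 u=R\big(Jf+2\sigma(0,u_-)\big),\qquad R=(B+isJ+\sigma)^{-1},\quad\|R\|\le1/\sigma .
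\]
Put $g=p(b+\bar\lambda)^{-1}$, so that $\|g\|=\|G(i\bar\lambda)\|$. By \eqref{col}, $R(gv,v)\in H_-$ for all $v\in H_-$. Hence $P_+R(0,v)=-P_+R(gv,0)$, and
\[
 \|u_+\|\le\|f\|/\sigma+2\|g\|\,\|u_-\| .
\]
For large $|\lambda|$ we have $\|g\|\le1/4$. Since $\|u_-\|\le\|u_+\|$, it follows that $\|u\|\le3\|f\|/\varepsilon$. On the remaining compact part of the half-plane $\sigma\ge\varepsilon$, the resolvent is bounded by (b). By the Gearhart--Pr\"uss theorem the type is at most $\varepsilon$, and $\varepsilon>0$ is arbitrary.

The sharpness of the constant follows from the next example.
\end{proof}

\begin{exam}
In $\mathbb C^3$ with $J=\diag(1,1,-1)$, take $\eta>0$ and
\[
 B_0=\begin{pmatrix}0&-\eta&-\eta\\ \eta&1&1\\ \eta&1&1\end{pmatrix},\qquad T_0=JB_0 .
\]
Then $B_0$ is accretive. With $\ell=(0,1,-1)$ we have $T_0\ell=0$, $T_0e_1=\eta\ell$ and $T_0e_2=\ell-\eta e_1$. So $T_0$ is similar to a single Jordan block, and its only two-dimensional invariant subspace is spanned by $e_1$ and $\ell$.

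Let $T=\bigoplus_{n\ge1}(nT_0+i\lambda_n)$, where $\lambda_n=M4^n$ and $M\ge1$. The operator $A=iT$ satisfies (S), so it has a subspace with properties (a) and (b). The spectrum of $T$ is $\{i\lambda_n\}$. A subspace satisfying (a) and (c) would be invariant under the resolvent of $T$, and hence under the Riesz projections. It would therefore contain $e_1$ and $\ell$ in every block. This is impossible, because $\|e^{-nT_0}e_1\|\ge n\eta$.

It remains to estimate $\gamma_A$. In the $n$th block $b=n-i\lambda_n$, and $p$ has norm $n\sqrt{1+\eta^2}$. Put $\varphi_n(s)=n\int_0^\tau e^{ist-t(n-i\lambda_n)}dt$. Pair the integral defining $\gamma_A$ with a unit vector, and use the Cauchy--Schwarz inequality and the spectral theorem for $U$. This gives
\[
 \gamma_A(\tau)^2\le(1+\eta^2)\sup_{s\in\mathbb R}\sum_n|\varphi_n(s)|^2 .
\]
We have $|\varphi_n(s)|\le\min(1,2n/|s+\lambda_n|)$, and $|s+\lambda_n|\ge\lambda_n/2$ for all but at most one $n$. Hence $\gamma_A(\tau)^2\le(1+\eta^2)(1+CM^{-2})$, which can be made arbitrarily close to $1$.
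\end{exam}

\begin{proof}[Proof of Theorem~\ref{T2}]
The resolvent of $T$ is bounded in some strip $|\Re\lambda|\le h$. We use contour integrals of the kind introduced in \cite{BGK}. For $f$ in the dense set $\cD(T^3)$ and $t\ne0$, put
\[
 u_f(t)=\frac1{2\pi i}\int_{\Re\lambda=h\sgn t}e^{-t\lambda}\lambda^{-3}(T-\lambda)^{-1}T^3f\,d\lambda ,
\]
with the line oriented upwards. The function $u=u_f$ is $C^1$ on each half-line up to $0$ and decays exponentially. It satisfies $u'=-Tu$ there, because the integral of $e^{-t\lambda}\lambda^{-3}$ vanishes. The residue at $\lambda=0$ gives $u(0+)-u(0-)=f$. Consequently
\begin{equation}\label{fourier}
 \int_{\mathbb R}e^{-ist}u_f(t)\,dt=(T+is)^{-1}f .
\end{equation}

We first show that
\begin{equation}\label{sup}
 \sup_t\|u(t)\|\le C\big(\|f\|+\|u\|_{L^2}\big).
\end{equation}
Put $v=u(0-)$. By \eqref{energy}, $[u(t),u(t)]\ge0$ for $t>0$, and $[v,v]\le[u(t),u(t)]\le0$ for $t<0$. In particular $[v+f,v+f]\ge0$, so $-[v,v]\le2\|v\|\|f\|+\|f\|^2$. By \eqref{lyap}, $\frac d{dt}(Xu,u)\le2C_0\|u\|^2$. Hence for $t<0$
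\[
 c\|u(t)\|^2\le(Xu(t),u(t))-[u(t),u(t)]
 \le2C_0\|u\|_{L^2}^2+2\|v\|\|f\|+\|f\|^2 .
\]
Letting $t\to0-$ bounds $\|v\|$ by the right side of \eqref{sup}, and the bound for all $t<0$ follows. For $t>0$,
\[
 c\|u(t)\|^2\le(Xu(t),u(t))\le\|X\|\,\|v+f\|^2+2C_0\|u\|^2_{L^2}.
\]
This proves \eqref{sup}.

Everything so far also applies to $T+J$ in place of $T$. Indeed, it satisfies \eqref{lyap} with the same $X$, and $J(T+J)=B+1$, so its resolvent is bounded by $1$ on the imaginary axis. For this operator \eqref{energy} gives in addition
\[
 2\|u\|_{L^2}^2\le[v+f,v+f]-[v,v]\le2\|f\|\sup_t\|u(t)\| .
\]
Together with \eqref{sup}, this yields $\|u\|_{L^2}\le C\|f\|$. By Plancherel's theorem and Fatou's lemma,
\[
 \int_{\mathbb R}\|(T+J+is)^{-1}f\|^2ds\le C\|f\|^2,\qquad f\in H.
\]
The same estimate holds for $T$, since
\[
 (T+is)^{-1}=\big(1+(T+is)^{-1}J\big)(T+J+is)^{-1}.
\]

We return to $T$. By \eqref{fourier} and \eqref{sup}, the map $f\mapsto u_f$ extends to a bounded map from $H$ into $L^2\cap L^\infty$. Continuity on each half-line, the jump relation and \eqref{fourier} persist in the limit. For $t_0\ge0$ we have
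\begin{equation}\label{shift}
 u_{u_f(t_0+)}(t)=\mathbf 1_{\{t>0\}}\,u_f(t+t_0).
\end{equation}
Indeed, for $f\in\cD(T^3)$ both sides have the same Fourier transform, and the general case follows by continuity.

By \eqref{shift}, $\Pi f=u_f(0+)$ is a bounded projection, and $(1-\Pi)f=-u_f(0-)$. Its range $\cL^+$ is nonnegative and its kernel $\cL^-$ is nonpositive. Both are maximal by Lemma~\ref{L2}. By \eqref{fourier}, $\Pi$ commutes with $T^{-1}$, so both are invariant.

Also by \eqref{shift}, the operators $f\mapsto u_f(t)$, $t>0$, form a $C_0$-semigroup in $\cL^+$. Its orbits are square integrable, so it is exponentially stable. By \eqref{fourier}, its integral over $(0,\infty)$ is $T^{-1}|_{\cL^+}$. Hence its generator is $-T|_{\cL^+}$. In the same way, $f\mapsto-u_f(-t)$ is an exponentially stable semigroup in $\cL^-$ with generator $T|_{\cL^-}$.
\end{proof}

\heading{Proof of the third theorem}

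We realize each integral in the definition of $\gamma$ inside a dissipative operator. The model has the triangular form associated with a neutral invariant subspace; compare \cite{N}.

Let $a$ be skew-adjoint in a Hilbert space $\cH$, let $b$ be $m$-accretive in $H_-$, and let $p:\cD(b)\to\cH$ be $b$-bounded. Let $R$ be the adjoint of the operator $z\mapsto(pz,bz)$. Formally, $R(x,y)=p^*x+b^*y$. More precisely, for $\Re\lambda>0$ put $g_\lambda=p(b+\bar\lambda)^{-1}$. Then $(x,y)\in\cD(R)$ if and only if $y+g_\lambda^*x\in\cD(b^*)$, and
\begin{equation}\label{R}
 R(x,y)+\lambda y=(b^*+\lambda)(y+g_\lambda^*x).
\end{equation}
Take $H_+=\cH\oplus H_-$, so that $H=\cH\oplus H_-\oplus H_-$ and $J=\diag(1,1,-1)$. For $u=(x,y,w)$ write $z=w-y$ and define
\begin{equation}\label{model}
 Bu=\big(ax+pz,\ R(x,y),\ bz-R(x,y)\big),\qquad A=iJB,
\end{equation}
on the domain given by $x\in\cD(a)$, $z\in\cD(b)$, $(x,y)\in\cD(R)$.

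\begin{Lem}\label{L4}
\begin{enumerate}
\item The operator $A$ satisfies the Assumption, with $A_{22}=-ib$ and $A_{12}w=(ipw,0)$. If $b$ is skew-adjoint, then $A$ is selfadjoint in $\cK$.
\item The subspace $\cL=\{(x,y,y)\}$ has properties {\rm(a)} and {\rm(b)}.
\item If $\cL$ has property {\rm(c)}, then for each $\tau>0$ the operator
\[
 N_\tau\zeta=\int_0^\tau e^{-ta}p\,e^{-tb}\zeta\,dt,\qquad\zeta\in\cD(b),
\]
is bounded in the norm of $H_-$.
\item If $\Re b\ge\delta>0$, no subspace other than $\cL$ can satisfy {\rm(a)} and {\rm(c)}.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $r=R(x,y)$. Since $(pz,x)+(bz,y)=(z,r)$, we have
\[
 (Bu,u)=(ax,x)+(z,r)-(r,z)+(bz,z).
\]
Thus $\Re(Bu,u)=\Re(bz,z)\ge0$.

Let $B'$ be defined by \eqref{model} with $a+1$ and $b+1$ in place of $a$ and $b$. The same computation shows that $B'$ is accretive, and $B'-B$ is bounded. By \eqref{R}, the equation $B'u=(f_1,f_2,f_3)$ has the unique solution
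\[
 z=(b+1)^{-1}(f_2+f_3),\quad x=(a+1)^{-1}(f_1-pz),\quad y=(b^*+1)^{-1}f_2-g_1^*x,
\]
which depends boundedly on $f$. So $B'$ is $m$-accretive. Being an accretive bounded perturbation of $B'$, so is $B$.

Clearly $\cD_-=\cD(b)$ and $B(0,0,w)=(pw,0,bw)$. If $b$ is skew-adjoint, the same argument applies to $(-a,-p,-b)$ and shows that $-B$ is $m$-accretive. Then $JA=iB$ is selfadjoint.

(2) The subspace $\cL$ is the graph of the contraction $(x,y)\mapsto y$. On it, $T=JB$ acts by $(x,y,y)\mapsto(ax,r,r)$. By \eqref{R}, this restriction is densely defined, and $T|_{\cL}+\lambda$ is boundedly invertible for $\Re\lambda>0$.

(3) Take $x\in\cD(a)$ and $y=-g_1^*x$, so that $(x,y,y)\in\cD(T)$. The orbit of this vector has the form $(e^{-ta}x,y(t),y(t))$, where $y'(t)=-R(e^{-ta}x,y(t))$ and $\|y(\tau)\|\le C\|x\|$. For $\zeta\in\cD(b)$,
\[
 \frac d{dt}\big(y(t),e^{-(\tau-t)b}\zeta\big)=-\big(e^{-ta}x,\,p\,e^{-(\tau-t)b}\zeta\big).
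\]
Integration over $[0,\tau]$ gives
\[
 (e^{-\tau a}x,N_\tau\zeta)=(y,e^{-\tau b}\zeta)-(y(\tau),\zeta).
\]
The right side is at most $C\|x\|\|\zeta\|$ in modulus, so $N_\tau$ is bounded.

(4) Let $\cL'$ satisfy (a) and (c), and let $u(t)$ be the orbit of a vector in $\cD(T)\cap\cL'$. From \eqref{model} we get $z'=bz$, so $\|z(t)\|$ does not decrease. Hence
\[
 \frac d{dt}[u,u]=-2\Re(bz,z)\le-2\delta\|z(0)\|^2 .
\]
Since $[u(t),u(t)]\ge0$ for all $t$, we must have $z(0)=0$. Thus $\cL'\subset\cL$, and $\cL'=\cL$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\gamma(\tau)<\infty$, choose $\varepsilon$ with $\varepsilon\gamma(\tau)<1$ and apply Theorem~\ref{T1}.

Let $\gamma(\tau)=\infty$. For each $n\ge1$ choose $U_n,W_n,y_n$ for which the integral in the definition of $\gamma$ has norm at least $4^n$. Put $e^{-ta}=\bigoplus U_n(t)$ and $We=(2^{-n}W_ne)_{n\ge1}$. Then $W$ is a contraction. For $p=-iWP$ and $b=iD$ we have $\|N_\tau y_n\|\ge2^n$. By Lemma~\ref{L4}, the operator \eqref{model} has all the stated properties. The same argument applies to $(\varepsilon P,D)$ for every $\varepsilon>0$, so (2) fails.
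\end{proof}

\heading{Proof of the last two theorems}

The next lemma is a semigroup counterpart of Macaev's estimate for triangular truncation \cite{GK}. Its proof combines the Rademacher--Menshov bisection with a variation estimate for ergodic means of the kind found in \cite{JOR}.

\begin{Lem}\label{L5}
Let $b$ be $m$-accretive, let $e^{-tb}$ be holomorphic, and let $p=g(b+1)$ with $g\in\mathfrak S_\omega$. Then $\gamma(\tau)\le C\|g\|_{\mathfrak S_\omega}$ for $\tau\le1$, where $C$ depends only on $b$.
\end{Lem}

\begin{proof}
We use the following case of McIntosh's theorem \cite[\S\S7.1, 7.3]{H}. If $b_1$ is injective and $m$-accretive, and $e^{-tb_1}$ is a bounded holomorphic semigroup, then $\int_0^\infty\|tb_1e^{-tb_1}y\|^2\,dt/t\le C\|y\|^2$. Apply it to $b+1$ and $b^*+1$. For $\Psi(t)=tbe^{-tb/2}$ it follows that
\begin{equation}\label{square}
 \int_0^1\big(\|\Psi(t)y\|^2+\|\Psi(t)^*y\|^2\big)\frac{dt}t\le C\|y\|^2 .
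\end{equation}

Fix a unitary group $U(t)=e^{-itS}$, a contraction $W$, and unit vectors $x\in\cH$ and $y\in\cD(b)$. Put
\[
 v(t)=\frac1t\int_0^tW^*U(s)^*x\,ds=W^*m(tS)x,\qquad m(s)=\frac{e^{is}-1}{is},
\]
with $v(0)=W^*x$. Then $v$ is continuous and $\|v(t)\|\le1$. Both $|m(s)|$ and $|m'(s)|$ are at most $C/(1+|s|)$. Therefore
\[
 |m(s)-m(s')|^2\le C\int_s^{s'}\frac{d\sigma}{(1+\sigma)^2},\qquad0\le s<s' .
\]
Indeed, if $1+s'\le2(1+s)$, multiply the two bounds $C(s'-s)/(1+s)$ and $C/(1+s)$ for the difference. Otherwise the integral is at least $1/(2+2s)$, and the second bound suffices. Since $m(-s)=\overline{m(s)}$, the spectral theorem gives
\begin{equation}\label{var}
 \sum_k\|v(t_k')-v(t_k)\|^2\le C
\end{equation}
for every family of nonoverlapping intervals $[t_k,t_k']\subset[0,\infty)$.

Since $W^*U(t)^*x=(tv(t))'$, integration by parts gives
\[
 \int_0^\tau\big(U(t)Wgbe^{-tb}y,x\big)dt
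 =\big(g\,\tau be^{-\tau b}y,v(\tau)\big)+\int_0^\tau\big(g\Psi(t)^2y,v(t)\big)\frac{dt}t .
\]
The operators $\tau be^{-\tau b}$ are uniformly bounded for $\tau\le1$. Using \eqref{square}, we obtain
\begin{equation}\label{para}
 \Big|\int_0^\tau\big(U(t)Wpe^{-tb}y,x\big)dt\Big|\le C\big(\|g\|+\|v\|_g\big),
\end{equation}
where $\|v\|_g^2=\int_0^1\|\Psi(t)^*g^*v(t)\|^2\,dt/t$.

Suppose first that $g$ is a contraction of rank $n$. By \eqref{square}, the measure
\[
 d\kappa=\|\Psi(t)^*g^*\|_{\mathfrak S_2}^2\,\frac{dt}t
\]
on $[0,1]$ has total mass at most $Cn$. Choose $l$ with $n\le2^l<2n$. By repeated bisection, construct for $j=0,\dots,l$ a partition of $[0,1]$ into $2^j$ intervals of equal $\kappa$-measure. Let $v_j$ be the step function equal, on each interval of the $j$th partition, to the value of $v$ at its left endpoint.

By \eqref{square}, a function equal to a constant vector $\xi$ on an interval contributes at most $C\|\xi\|^2$ to $\|\cdot\|_g^2$ there. Hence $\|v_0\|_g\le C$. On an interval of the $j$th partition, $v_{j+1}-v_j$ vanishes on the left half. On the right half it equals the increment of $v$ over the left half. So \eqref{var} gives $\|v_{j+1}-v_j\|_g\le C$. Finally, the intervals $I$ of the last partition have $\kappa(I)\le C$, and \eqref{var} gives
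\[
 \|v-v_l\|_g^2\le\sum_I\kappa(I)\sup_I\|v-v_l\|^2\le C .
\]
Thus $\|v\|_g\le C(l+2)$, and the left side of \eqref{para} is at most $C\sum_{j\le n}1/j$.

In general, the Schmidt expansion gives a norm convergent series $g=\sum_n(s_n-s_{n+1})V_n$, where $s_n=s_n(g)$ and $V_n$ is a contraction of rank at most $n$. The integral in \eqref{para} is linear and norm continuous in $g$, and
\[
 \sum_n(s_n-s_{n+1})\sum_{j\le n}\frac1j=\sum_j\frac{s_j}j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(1) Put $g=p(b+1)^{-1}=-G(i)$. The finite rank operators $g'$ whose adjoints have range in $\cD(b^*)$ are dense in $\mathfrak S_\omega$, and for them $g'(b+1)$ is bounded. By Lemma~\ref{L5} and \eqref{MV},
\[
 \gamma_A(\tau)\le C\|g-g'\|_{\mathfrak S_\omega}+\tau\|g'(b+1)\| .
\]
Hence $\gamma_A(\tau)\to0$. By holomorphy, the operators $(b+1)(b+\lambda)^{-1}$ are uniformly bounded for $\Re\lambda\ge\varepsilon$, and their adjoints tend strongly to $0$ as $\lambda\to\infty$ in this half-plane. Since $g$ is compact, \eqref{decay} follows.

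(2) We begin with the classical lower bound for triangular truncation \cite{GK}. Let $\Delta$ be the $N\times N$ matrix with $\Delta_{jl}=1$ for $l\ge j$ and $\Delta_{jl}=0$ otherwise. Write its real singular value decomposition as $\Delta=\sum_m d_m\xi_m\zeta_m^{\mathsf T}$. Its singular numbers are
\[
 d_m=\Big(2\sin\frac{(2m-1)\pi}{4N+2}\Big)^{-1}\ge\frac N{\pi m}.
\]
Given $\sigma_1\ge\dots\ge\sigma_N>0$, the matrix $g=\sum_m\sigma_m\xi_m\zeta_m^{\mathsf T}$ has singular numbers $\sigma_m$. Testing on the vector $N^{-1/2}(1,\dots,1)$, we get
\begin{equation}\label{trunc}
 \big\|(g_{jl}\Delta_{jl})\big\|\ge\frac1N\sum_m\sigma_md_m\ge\frac1\pi\sum_m\frac{\sigma_m}m .
\end{equation}

Take $M\ge1$ and put $a=\diag(iM^{2j-1})$, $b=\diag(M^{2l})$, $p=gb$. The operator $N_1$ of Lemma~\ref{L4} has entries
\[
 g_{jl}\,\frac{M^{2l}}{M^{2l}+iM^{2j-1}}\Big(1-e^{-M^{2l}-iM^{2j-1}}\Big),
\]
which tend to $g_{jl}\Delta_{jl}$ as $M\to\infty$. By \eqref{trunc}, $\|N_1\|\ge\frac14\sum\sigma_m/m$ for large $M$.

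Since $\sum s_n/n=\infty$, we can split $(s_n)$ into consecutive finite blocks $(\sigma_m)$ such that $\sum\sigma_m/m\ge k$ for the $k$th block. Make the above choice for each block, and let $a,b,g$ now denote the orthogonal sums. Then $b\ge1$, $s_n(g)=s_n$, and for $p=gb$ the operator $N_1$ is unbounded. Let $A$ be given by \eqref{model}. By parts (3) and (4) of Lemma~\ref{L4}, no subspace satisfies both (a) and (c).

It remains to check (S). The closed operator $A$ extends the orthogonal sum of its finite blocks. That sum is already $m$-dissipative, so it equals $A$. Thus finitely supported vectors form a core, and they belong to $\cD_+\oplus\cD_-$. The operator $A_{12}A_{22}^{-1}$ sends $w$ to $(-gw,0)$, so it is compact with singular numbers $s_n$. Finally, the third component of $B(x,y,0)$ is $-b(g^*x+2y)$. Hence $A_{22}^{-1}A_{21}$ is bounded.

(3) If $(b+1)(b+1+is)^{-1}$ were uniformly bounded for $s\in\mathbb R$, then $e^{-tb}$ would be holomorphic \cite[Theorem II.4.6]{EN}. By the uniform boundedness principle, there is therefore $v\in H_-$ with
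\[
 \sup_s\big\|\big((b+1)(b+1+is)^{-1}\big)^*v\big\|=\infty .
\]
For $Py=((b+1)y,v)$, Lemma~\ref{L1} shows that $\gamma(\tau)=\infty$ for every $\tau$. This is analogous to the characterization of holomorphic generators through finite rank perturbations due to Desch and Schappacher \cite{DS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Since $b=iD$, we have $\|PE_k\|\le\sqrt2\,\|p(b+1-ik)^{-1}\|$. If \eqref{local} fails, then $\gamma\equiv\infty$ by Lemma~\ref{L1}. Theorem~\ref{T3} then gives a counterexample that is selfadjoint in $\cK$.

Conversely, let $\|PE_k\|\le M$ for all $k$. We use the standard argument for smoothness in the sense of Kato \cite{K}. The function $\chi(t)=2t^{-1}\sin t$ belongs to $L^2(\mathbb R)$, is at least $1$ on $[0,1]$, and has Fourier transform supported in $[-1,1]$. The function $\chi(t)Pe^{-itD}E_ky$ has $L^2$-norm at most $M\|\chi\|_{L^2}\|E_ky\|$, and its Fourier transform is supported in $[-k-2,-k+1]$. Two such functions are orthogonal if their indices differ by at least $3$. Hence
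\[
 \int_0^1\|Pe^{-itD}y\|^2dt\le3M^2\|\chi\|_{L^2}^2\|y\|^2,
\]
first for $y$ with bounded spectral support, and then for all $y\in\cD(D)$ by continuity in the graph norm. By \eqref{MV}, $\gamma(\tau)\le CM\sqrt\tau$ for $\tau\le1$. So Theorem~\ref{T1} applies to every $A$ dominated by $(P,D)$.

Finally, by the Cauchy--Schwarz inequality,
\[
 \|P(D-\mu)^{-1}\|^2\le\sum_k\frac{\|PE_k\|^2}{\operatorname{dist}(\mu,[k,k+1])^2}.
\]
If $\|PE_k\|\to0$, this implies \eqref{decay}, and the assertion about the type follows from Theorem~\ref{T1}.
\end{proof}

\end{document}
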